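\documentclass[fleqn]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\score}{\operatorname{sc}}
\newcommand{\bra}[1]{[#1]}
\newcommand{\ang}[1]{\langle #1\rangle}
\spnewtheorem{algorithm}{Algorithm}{\bfseries}{\rmfamily}

\begin{document}

\title{Sparse spliced alignment by monotone differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \emph{spliced alignment}, a gene is predicted by choosing,
among $k$ candidate exons in a DNA sequence of length $m$,
the chain that best matches a related gene of length $n$.
For the sparse case $m=\Theta(n)$, $k=O(n)$,
Tiskin gave an algorithm running in time $O(n^{2.25})$,
based on the multiplication of implicit highest-score matrices;
the bound was later reduced to $O(n^2\log n)$ by Sakai.
We give a short, self-contained proof of Tiskin's result,
including its transition to the dense case
and its extension to rational edit costs.
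The proof needs only the standard alignment recurrence
and a balanced search tree,
and in the sparse case it yields time $O(n^2\log^2 n)$.
\end{abstract}

\section{Introduction}

Predicting the exon structure of a gene is a basic task of genome analysis.
The \emph{spliced alignment} method of Gelfand et al.\ \cite{Gelfand}
approaches it by comparison with a related gene that is already known.
We are given a string $a$ of length $m$,
in which $k$ substrings are marked as candidate exons,
and a string $b$ of length $n$.
The goal is to find non-overlapping candidates
whose concatenation aligns best with $b$.
For $m=\Theta(n)$, the algorithm of \cite{Gelfand} takes time $O(n^3)$.

When the candidates have been filtered down to $k=O(n)$,
the problem is called \emph{sparse}.
Kent et al.\ \cite{Kent} solved this case in time $O(n^{2.5})$,
and Tiskin \cite{Tiskin:exon} in time $O(n^{2.25})$.
For general $m$, $n$, $k$, Tiskin's analysis gives
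the bound $O(mn+m^{0.5}k^{0.75}n)$.
He builds an implicit score matrix for every candidate,
using a subquadratic multiplication algorithm for such matrices,
its extensions to infinite and unbalanced factors,
and a two-dimensional recursion over the candidates.
The sparse bound was subsequently lowered to $O(n^2\log^2 n)$,
and then by Sakai \cite{Sakai} to $O(n^2\log n)$.
An account of these improvements is given
in \cite[Chapter~11]{Tiskin:book},
on the basis of the theory of unit-Monge matrices and seaweed braids
developed in that monograph.

In this paper, we prove the result of \cite{Tiskin:exon},
for all $m$, $n$, $k$, without any of this theory.
We apply one observation twice:
a monotone integer sequence of small range has few steps,
and can be stored as the list of those steps.
We never multiply two matrices,
and use no properties of permutations or of crossing paths.
Rational edit costs are covered by the same argument,
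with no blow-up of the strings.
The running time for $k=O(m)$ comes out as $O(mn\log^2 m)$.
The Appendix, on which nothing else depends,
notes that a change of data structure recovers Sakai's bound.

Our contribution is the short proof; the algorithmic ideas have precedents.
The plan of passing a vector through precomputed pieces of an exon,
instead of building the exon's own matrix,
follows \cite{Sakai} and \cite[Section~11.3]{Tiskin:book}.
The tables of Lemma~\ref{lm-table} go back to
Schmidt \cite{Schmidt} and Alves et al.\ \cite{Alves}.
Fast products of score matrices with vectors
were used in \cite{Landau,Kent},
and the sweep of Lemma~\ref{lm-sweep} is a form of the one
used for unit-Monge matrices
in \cite{Gawrychowski} and \cite[Section~3.3]{Tiskin:book}.
We prove everything that we need.

\section{Alignment scores and score vectors}

We write $\bra{i:j}=\{i,i+1,\ldots,j\}$.
Let $a=\alpha_1\ldots\alpha_m$ and $b=\beta_1\ldots\beta_n$
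be strings over a fixed finite alphabet, with $m\ge2$, $n\ge1$.
The substring $\alpha_{i+1}\ldots\alpha_j$ is denoted by $a\ang{i:j}$,
and similarly for $b$.
Running times refer to the usual word RAM.

Fix an integer constant $\nu\ge1$,
and a \emph{weight} $w(\alpha,\beta)\in\bra{0:\nu}$
for every pair of characters.
An \emph{alignment} of strings $u$, $v$ pairs up, in order,
a subsequence of $u$ with an equally long subsequence of $v$.
The \emph{score} $\score(u,v)$ is the highest total weight of an alignment.
The longest common subsequence (LCS) score is the case $\nu=1$,
with weight $1$ on equal and $0$ on unequal characters;
the reader may keep this case in mind throughout.
The score is $0$ if either string is empty.
By considering the last characters,
and by cutting an alignment in two, we have
\begin{gather}
\score(u\alpha,v\beta)=
\max\bigl(\score(u,v\beta),\ \score(u\alpha,v),\ \score(u,v)+w(\alpha,\beta)\bigr)
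\label{eq-dp}\\
\score(uu',v)=\max_{v=v_1v_2}\bigl(\score(u,v_1)+\score(u',v_2)\bigr)
\label{eq-cut}
\end{gather}
For $0\le p\le q\le n$, let $H_u(p,q)=\score(u,b\ang{p:q})$.

\begin{definition}
A \emph{score vector} is an integer vector $f$ over $\bra{0:n}$,
such that $0\le f(q)-f(q-1)\le\nu$ for all $q\in\bra{1:n}$.
The \emph{product} of a vector $f$ with a string $u$
is the vector $f\otimes u$ given by
\[
(f\otimes u)(q)=\max_{p\in\bra{0:q}}\bigl(f(p)+H_u(p,q)\bigr)
\]
\end{definition}

Maxima of vectors are taken elementwise;
a maximum of score vectors is again a score vector.
By \eqref{eq-cut} and by the definition, respectively,
\begin{equation}
f\otimes uu'=(f\otimes u)\otimes u'\qquad
\max(f,f')\otimes u=\max(f\otimes u,\ f'\otimes u)
\label{eq-laws}
\end{equation}

\section{Fast score vector multiplication}

We first compress the matrix $H_u$ into $O(n)$ numbers,
by running recurrence \eqref{eq-dp}
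for all starting points $p$ at once.

\begin{lemma}
\label{lm-table}
Let $u$ be a nonempty string.
For every $q\in\bra{1:n}$, there is a list of $\nu$ \emph{thresholds}
in $\bra{0:q}$, such that for all $p<q$, the difference
\[
x_q(p)=H_u(p,q)-H_u(p,q-1)
\]
equals the number of thresholds not exceeding $p$.
These $n$ lists, called the \emph{table} of $u$,
can be computed in time $O(|u|\,n)$.
\end{lemma}

\begin{proof}
We show that $x_q$ is non-decreasing, with values in $\bra{0:\nu}$.
The $r$-th threshold is then the least $p$ with $x_q(p)\ge r$,
or $q$ if there is no such $p$.

For the empty string, $x_q=0$.
Assume the claim for $u$, and append a character $\alpha$.
Let $x'_q$ be the corresponding differences for $u\alpha$, and let
\[
y_q(p)=H_{u\alpha}(p,q)-H_u(p,q)\qquad p\in\bra{0:q}
\]
Write $w=w(\alpha,\beta_q)$.
For $p<q$, the value $H_{u\alpha}(p,q)-H_u(p,q-1)$
equals both $y_{q-1}(p)+x'_q(p)$ and $x_q(p)+y_q(p)$.
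By \eqref{eq-dp}, it also equals $\max(x_q(p),y_{q-1}(p),w)$.
Hence, on $\bra{0:q-1}$,
\begin{equation}
x'_q=\max(0,\ x_q-y_{q-1},\ w-y_{q-1})\qquad
y_q=\max(0,\ y_{q-1}-x_q,\ w-x_q)
\label{eq-diff}
\end{equation}
Suppose that $y_{q-1}$ is non-increasing with values in $\bra{0:\nu}$,
as is true of $y_0=0$.
Then \eqref{eq-diff} shows that $x'_q$ is non-decreasing,
that $y_q$ is non-increasing,
and that both have values in $\bra{0:\nu}$.
The last value $y_q(q)=0$ is consistent with this.
The claim for $u\alpha$ follows by induction on $q$.

Each of these functions therefore has at most $\nu$ steps,
and we store only their positions and the values between them.
It is enough to evaluate \eqref{eq-diff} once
on each of the at most $2\nu+1$ intervals
where $x_q$ and $y_{q-1}$ are both constant.
This takes time $O(1)$ for each character of $u$ and each $q$.
\qed
\end{proof}

For the LCS score, there is a single threshold $t_q$ for each $q$,
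and the computation reduces to the following loop,
which is the algorithm of \cite{Alves}.
Start with $t_q=q$ for all $q$.
For each character $\alpha$ of $u$, set $d=0$,
and then, for $q=1,\ldots,n$,
swap $d$ with $t_q$ whenever $\alpha=\beta_q$ or $d>t_q$.

The table lets us multiply by $u$ without reading $u$ again.

\begin{lemma}
\label{lm-sweep}
Given a score vector $f$ and the table of a string $u$, $|u|\le m$,
the product $g=f\otimes u$ can be computed in time $O(n\log m)$.
It is a score vector.
\end{lemma}

\begin{proof}
Set $g(0)=f(0)$, and let $S$ be an empty multiset.
For $q=1,\ldots,n$:
\begin{enumerate}
\item[(a)] insert $\nu-f(q)+f(q-1)$ copies of $q$ into $S$;
\item[(b)] for each threshold $t$ of $q$, remove from $S$
one copy of its largest element not exceeding $t$, if there is one;
\item[(c)] output $f(q)+|S|$ as $g(q)$.
\end{enumerate}

To prove this correct, consider the sequence
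$V(p)=f(p)+H_u(p,q)$, $p\in\bra{0:q}$.
Its maximum is $g(q)$, and its last element is $f(q)$.
By Lemma~\ref{lm-table}, it arises from the sequence for $q-1$
by appending the element $V(q)=f(q)-\nu$,
and then, for each threshold $t$ of $q$,
adding $1$ to all $V(p)$ with $p\ge t$.
Let $M(p)=\max_{p'\ge p}V(p')$.
We claim that, throughout these changes,
$S$ lists the steps of the non-increasing sequence $M$:
every $p\ge1$ occurs in $S$ exactly $M(p-1)-M(p)$ times.

The appended element is at most $f(q-1)=V(q-1)$.
It therefore leaves the existing values of $M$ unchanged,
and creates the step recorded in (a).

Now add $1$ to all $V(p)$ with $p\ge t$.
Let $z$ be the least index with $M(z)=M(t)$ before the addition.
The values $M(p)$ with $p\ge z$ grow by $1$.
Those with $p<z$ are already at least $M(t)+1$, and do not change.
Thus the step at $z$ shrinks by $1$ if $z>0$, and no other step changes.
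But $z$ is precisely the largest element of $S$ not exceeding $t$,
or $0$ if there is none.
This is (b), and the claim is proved.

It follows that $|S|=M(0)-M(q)=g(q)-f(q)$ in (c), as required.
Each of the $\nu$ additions raises $M(0)$ by $0$ or $1$,
so $g$ is a score vector.
Finally, $g(q)-f(q)\le\nu|u|$,
since $f$ is non-decreasing and $H_u\le\nu|u|$.
Hence $S$ always has $O(m)$ elements,
and a balanced search tree performs each of the $O(n)$ operations
in time $O(\log m)$.
\qed
\end{proof}

A few tables are enough to multiply by every substring of $a$.

\begin{lemma}
\label{lm-range}
Let $R\ge2$ be an integer, and let $L=1+\lfloor\log_R m\rfloor$.
After preprocessing in time $O(Lmn)$,
the product of any score vector $f$ with any substring $a\ang{i:j}$
can be computed in time $O(RLn\log m)$.
\end{lemma}

\begin{proof}
Call an interval $\bra{hR^\ell:(h+1)R^\ell}$,
with integers $h,\ell\ge0$, \emph{canonical}.
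The canonical intervals inside $\bra{0:m}$ have total length at most $Lm$.
We compute the tables of the corresponding substrings of $a$,
each directly by Lemma~\ref{lm-table}.

Given $i$, $j$, start from $\bra{0:R^L}$,
and keep splitting into $R$ equal parts
any interval that has $i$ or $j$ in its interior.
At most two intervals of each length are split,
so we end with at most $2RL$ canonical intervals.
Those inside $\bra{i:j}$ tile it.
By \eqref{eq-laws}, we obtain $f\otimes a\ang{i:j}$
by applying Lemma~\ref{lm-sweep} to them from left to right.
\qed
\end{proof}

\section{Sparse spliced alignment}

The candidate exons are given as a set $E$ of $k$ pairs $(i,j)$,
$0\le i<j\le m$, standing for the substrings $a\ang{i:j}$.
A \emph{chain} is a possibly empty sequence of candidates,
each ending no later than the next begins.
Its score is the score of its concatenation against $b$.

\begin{theorem}
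A highest-scoring chain can be found
in time $O(mn\log^2m)$ for $k=O(m)$,
and in time $O(mn+m^{0.5}k^{0.75}n)$ for every $k$.
This holds for the LCS score,
and for any edit score with constant rational costs.
\end{theorem}

For $m=\Theta(n)$ and $k=O(n)$, both bounds are $O(n^{2.25})$.
We begin with the case $k=O(m)$, for the score $\score$.

\begin{algorithm}[Sparse spliced alignment]
\label{alg-spliced}

\noindent\textbf{Input:}
strings $a$, $b$; a set $E$ of $k=O(m)$ candidate exons.

\noindent\textbf{Output:}
a highest-scoring chain.

\noindent\textbf{Description.}

\noindent\emph{First phase.}
Radix-sort $E$ by endpoints,
and run the preprocessing of Lemma~\ref{lm-range} with $R=2$.

\noindent\emph{Second phase.}
Let $s_j(q)$ be the highest score
of a chain within $a\ang{0:j}$ against $b\ang{0:q}$.
We have $s_0=0$.
A chain within $a\ang{0:j}$ either lies within $a\ang{0:j-1}$,
or ends with a candidate $(i,j)$.
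Hence, by \eqref{eq-cut},
\begin{equation}
s_j=\max\Bigl(s_{j-1},\ \max_{i:\,(i,j)\in E}s_i\otimes a\ang{i:j}\Bigr)
\label{eq-chain}
\end{equation}
By induction, every $s_j$ is a score vector.
Compute $s_1,\ldots,s_m$ in turn, by Lemma~\ref{lm-range}.
The optimal score is $s_m(n)$.

\noindent\emph{Third phase.}
To recover the chain, start from $(j,q)=(m,n)$,
and repeat the following until $j=0$.
If $s_j(q)=s_{j-1}(q)$, decrease $j$ by $1$.
Otherwise, by \eqref{eq-chain},
there are $(i,j)\in E$ and $p\le q$ with
\[
s_j(q)=s_i(p)+\score(a\ang{i:j},b\ang{p:q})
\]
Recurrence \eqref{eq-dp}, applied to the reversed strings,
produces the scores on the right for $i=j-1,j-2,\ldots$ and all $p\le q$,
in time $O(n)$ per value of $i$.
Stop at the first $i$ that gives a solution,
output the candidate $(i,j)$, and continue from $(i,p)$.

\noindent\textbf{Cost analysis.}
The first phase takes time $O(mn\log m+k)$.
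The second forms $k$ products, in time $O(n\log^2m)$ each,
and spends $O((m+k)n)$ on maxima.
The third visits each position of $a$ once, and takes time $O(mn+k)$.
The total is $O((m+k)n\log^2m)=O(mn\log^2m)$.
\end{algorithm}

We now turn to general $k$.
For $k\le m$, run the same algorithm with $R=\lceil m^{0.2}\rceil$,
so that $L\le6$.
It takes time $O(mn+km^{0.2}n\log m)$.
This is within the required bound, since
$km^{0.2}\log m\le k^{0.75}m^{0.45}\log m=O(m^{0.5}k^{0.75})$.

For $k>m$, we keep $R=2$, and let the candidates share their products.
Given $(i,j)\in E$, let $r$ be the highest binary position
in which $i$ and $j$ differ;
it can be read from a precomputed array
indexed by their bitwise exclusive or.
Cut the candidate at the point
\[
c=2^r\bigl(\lfloor i/2^r\rfloor+1\bigr)=2^r\lfloor j/2^r\rfloor
\qquad i<c\le j
\]
This point is determined by $(i,r)$, and also by $(j,r)$.
By \eqref{eq-laws}, the candidates with given $j$ and $r$, if any,
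together contribute to \eqref{eq-chain} the vector
\[
\Bigl(\max_i\ s_i\otimes a\ang{i:c}\Bigr)\otimes a\ang{c:j}
\]
where $i$ ranges over their starting points.
The inner product depends only on $(i,r)$,
so we compute it once and store it.
There is one outer product for each $(j,r)$.
Altogether we need $O(m\log m)$ products,
and one elementwise maximum per candidate,
giving time $O(mn\log^3m+kn)$.
As $m<k\le m^2$, both $m\log^3m$ and $k$ are $O(m^{0.5}k^{0.75})$.

It remains to consider edit scores.
Suppose that an aligned pair scores $\sigma(\alpha,\beta)$,
an unaligned character of the chain scores $\delta$,
and an unaligned character of $b$ scores $\delta'$.
These are rational constants (the negated costs),
which we scale to integers.
An alignment of $u$ with $b$ then scores $\delta|u|+\delta'n$,
plus $\sigma(\alpha,\beta)-\delta-\delta'$ for each aligned pair.
Pairs with a negative contribution can be dropped,
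so the best score is
\[
\delta|u|+\delta'n+\score(u,b)\qquad
\text{for}\quad w=\max(0,\ \sigma-\delta-\delta')
\]
The term $\delta'n$ is common to all chains.
To account for $\delta|u|$,
we add it to every element of each product $f\otimes u$,
and likewise add $\delta(j-i)$ to the right-hand side
of the test in the third phase.
The modified product still satisfies \eqref{eq-laws}
and yields score vectors, so all of the above applies to it.
This completes the proof of the theorem.

\section{Conclusions}

We have derived the $O(n^{2.25})$ bound for sparse spliced alignment,
together with its extensions to general $k$ and to rational costs,
from two monotone sequences:
the differences of the alignment recurrence
as a function of the starting point,
and the suffix maxima in a vector product.
The score matrices of the individual exons,
which are the subject of quasi-local comparison in \cite{Tiskin:exon},
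are not computed, and turn out to be unnecessary for exon assembly.

Our method relies on the weights being bounded integers.
We do not know whether an equally short argument
can reach time $O((m+k)n)$.

\appendix

\section{Lemma~\ref{lm-sweep} in linear time}

As in \cite{Sakai,Gawrychowski}, a logarithmic factor can be saved
by disjoint set union.
We use the following case of a result of Gabow and Tarjan \cite{Gabow}.
Starting from the set $\bra{0:n}$,
any online sequence of $N$ operations,
each deleting a nonzero element
or returning the largest remaining element not exceeding a given $t$,
can be executed in time $O(n+N)$.

In Lemma~\ref{lm-sweep}, the thresholds of $q$ do not exceed $q$.
We may therefore make all the insertions (a) in advance,
without affecting the removals (b).
Keep the multiplicities in an array,
and delete a nonzero index from $\bra{0:n}$ once its multiplicity is zero;
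the answer $0$ then means that there is nothing to remove.
The value $|S|$ needed in (c) is kept in a counter,
updated as in the original procedure.
The lemma now takes time $O(n)$,
and Algorithm~\ref{alg-spliced} takes time $O((m+k)n\log m)$.
In the sparse case, this is the bound $O(n^2\log n)$ of \cite{Sakai}.

\end{document}
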